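\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\er}{\mathsf{e}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{A Converse That Meets Random Coding, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel coding converse is proved that matches the exact performance of random coding. It applies to a dense class of discrete memoryless channels, which contains the binary erasure channel (BEC). For these channels, the largest code with a given error probability exceeds the size reached by the best random ensemble only by a factor $1+O(n^{-1/2}\log^{5/2}n)$. The proof rests on a covering inequality: a binary code leaves a random partial word uncovered at least as often, asymptotically, as a Poisson law predicts. The applications are 1) the constant term in the normal approximation for the BEC, 2) the minimum error probability of the BEC, up to a factor $1+o(1)$, at every rate between the critical rate and capacity, and 3) a comparison with linear codes, which are strictly suboptimal on the BEC but beat independent random codewords on the erasure channel over every larger field.
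\end{abstract}

\section{Introduction}

Let $W:\cX\to\cY$ be a discrete memoryless channel (DMC) with capacity $C$. A code of length $n$ and size $M$ is a list $c_1,\dots,c_M$ of words in $\cX^n$. Its average error probability under maximum-likelihood decoding is
\begin{equation}
1-\frac1M\sum_{y\in\cY^n}\max_j W^n(y|c_j).
\label{eq:ml}
\end{equation}
Let $\epsilon^*(n,M)$ be the minimum of~\eqref{eq:ml}, and let $M^*(n,\epsilon)$ be the largest $M$ with $\epsilon^*(n,M)\le\epsilon$.

Shannon's construction draws the codewords independently from a distribution on $\cX^n$. Let $\epsilon_\rc(n,M)$ be the expectation of~\eqref{eq:ml} for the best such distribution, and define $M_\rc(n,\epsilon)$ accordingly. Clearly $M_\rc\le M^*$. We ask whether a carefully designed code can be appreciably larger than a random one.

Finite-blocklength theory approaches this question through binary hypothesis testing. The meta-converse and the achievability bounds in~\cite{ppv}, as well as the pair of $\beta\beta$ bounds in~\cite{pv,bb}, are of this kind. Such methods give the $\sqrt n$ term of $\log M^*$~\cite{strassen,ppv} and, for most channels, the $\log n$ term~\cite{tt,aw}. They stop at the constant term. Moulin~\cite{moulin} bounded that term from both sides for regular nonsingular channels, with a gap of one or a few nats. For the BEC, a constant-factor gap has remained since the work of Elias~\cite{elias}.

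A sharper evaluation of the meta-converse cannot close the gap. Once the unknown code is optimized out, that bound is the exact limit of codes assisted by nonsignaling correlations~\cite{matthews,saddle}. In effect, it assumes that the sets of likely outputs of the codewords tile the output space. A better converse must prove that these sets overlap, and by how much.

\paragraph*{Contributions}
We prove such a converse for the following class. Call $W$ \emph{split} if there are three distinct output letters $\er,0,1$, a map $h:\cX\to\{0,1\}$, and constants $\alpha_0,\alpha_1>0$ such that
\begin{equation}
W(b|x)=\alpha_b\,W(\er|x)\,\ind{h(x)=b},\quad b=0,1,
\label{eq:split}
\end{equation}
for all $x$, and the sets $\cX_b\triangleq\{x:W(b|x)>0\}$ are both nonempty. In words, the letter $b$ tells the receiver what $\er$ does, and also that $h(x)=b$. The rest of the channel is arbitrary.

The BEC is split. So is every binary-input channel that has an ambiguous output and, for each input, an output that identifies it. More generally, take any DMC with an output $\er$ that two inputs can produce. Let $h$ separate these inputs, and replace $\er$ by a new letter showing $h(x)$ with an arbitrarily small probability. The result is split. In this sense split channels are dense.

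\begin{thm}[Optimality of random coding]
\label{thm:main}
Let $W$ be split. For every $0<\epsilon<1$,
\begin{equation}
1\le\frac{M^*(n,\epsilon)}{M_\rc(n,\epsilon)}\le1+O\bigg(\frac{\log^{5/2}n}{\sqrt n}\bigg).
\label{eq:main}
\end{equation}
Moreover, for every $K$, uniformly over $\log M\ge nC-K\sqrt n$,
\begin{equation}
\epsilon_\rc(n,M)-\epsilon^*(n,M)=O\big(n^{-1}\log^{5/2}n\big).
\label{eq:main-err}
\end{equation}
\end{thm}

The proof uses a nonasymptotic covering bound. Let $\cC$ be a finite multiset of words in $\{0,1\}^m$. Let $(S_0,S_1)$ be uniformly distributed over the pairs of disjoint subsets of $\{1,\dots,m\}$ of sizes $s_0$ and $s_1$, where $r\triangleq m-s_0-s_1\ge1$. A word \emph{matches} if it equals $0$ on $S_0$ and $1$ on $S_1$. Let $N$ be the number of matching words, and let $\lambda\triangleq\E[N]$.

\begin{thm}[Covering bound]
\label{thm:cover}
Let $\eta>0$, and suppose that every word of $\cC$ contains each symbol $b$ at least $s_b+\eta r$ times. Then, for all integers $1\le t\le s_0$ and $1\le T\le\min\{s_1,r\}$,
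\begin{equation}
\Pb[N\ge1]\le1-e^{-\lambda}+\lambda\Delta
\label{eq:cover}
\end{equation}
where
\begin{equation}
\Delta\triangleq e^{-\eta T/2}+\frac T\eta\bigg(\frac{t+2}{r}+\frac{\log(2r)}{t}\bigg).
\label{eq:Delta}
\end{equation}
\end{thm}

The two sets play different roles in the proof. Removing coordinates from $S_0$ shows that matching words have at least as many common zeros as independent words would. Adding a coordinate to $S_1$ eliminates the words that are zero there, so matching words tend to be eliminated together.

We give the following applications:
\begin{itemize}
\item We determine $\log M^*(n,\epsilon)$ for the BEC up to a vanishing remainder. We know of no earlier result of this precision for a DMC with positive dispersion.
\item We determine $\epsilon^*(n,M)$ for the BEC up to a factor $1+o(1)$ at all rates between the critical rate and capacity.
\item We find the performance of the best linear codes on the BEC, and show that it falls short of the optimum. Over larger fields, linear codes violate~\eqref{eq:main-err}. Hence Theorem~\ref{thm:main} cannot be extended to all DMCs.
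\end{itemize}
Channels whose transition probabilities are all positive, such as the binary symmetric channel, are not split. We do not settle the question for them.

\paragraph*{Notation}
Logarithms are natural unless a base is shown. We write $a^+\triangleq\max\{a,0\}$, and
\begin{equation}
\phi(\lambda)\triangleq\frac{1-e^{-\lambda}}{\lambda}=\int_0^1e^{-\lambda u}du,\qquad\psi\triangleq1-\phi.
\label{eq:phi}
\end{equation}
For a distribution $\tau$ on $\cX$, $I(\tau)$ is the mutual information, $\tau W$ is the output distribution, and $Q_\tau\triangleq(\tau W)^n$. Repeated words in a multiset count as distinct elements. Implied constants do not depend on $n$ or on the code, and $n$ is taken sufficiently large.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cover}}

\subsection{The covering bound}

Let $\cL$ be the list of matching words. For a nonempty $B\subset\cC$, let $Z(B)$ be the number of coordinates at which all words of $B$ are zero, and put
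\begin{equation}
z(B)\triangleq(Z(B)-s_0)/r.
\end{equation}
Put also $z(\varnothing)\triangleq1$ and $z(c)\triangleq z(\{c\})$. If $B\subset\cL$, then $z(B)$ is the probability that all words of $B$ are zero at a uniformly chosen coordinate outside $S_0\cup S_1$.

\begin{lemma}
\label{lem:pos}
Let $p:\cC\to[0,1]$. Given $(S_0,S_1)$, form a random set $\mathsf B$ by including each $c\in\cL$ independently with probability $p(c)$. Then, for every integer $1\le t\le s_0$,
\begin{equation}
\E\bigg[\Big(\prod_{c\in\mathsf B}z(c)-z(\mathsf B)\Big)^{\!+}\bigg]\le\E|\mathsf B|\,\bigg(\frac{t+2}{r}+\frac{\log r}{t}\bigg).
\label{eq:pos}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Generate $(S_0,S_1)$ in two steps. First draw a uniform disjoint pair $(S_0',S_1)$ with $|S_0'|=s_0-t$, and let $\cL'$ be its list. Then add to $S_0'$ a uniform $t$-subset of the remaining $r+t$ coordinates.

For a nonempty $B\subset\cL'$, let $a(B)$ be the probability that $B\subset\cL$, given the first step. It vanishes if $z(B)<0$. Otherwise $z(B)\in[0,1]$ and
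\begin{equation}
z(B)^t\le a(B)=\prod_{i=1}^t\frac{rz(B)+i}{r+i}\le\Big(z(B)+\frac tr\Big)^t.
\label{eq:a}
\end{equation}
Let $A\triangleq\sum_{c\in\cL'}p(c)a(\{c\})$, so that $\E[A]=\E|\mathsf B|$.

Call a nonempty set $B$ with $z(B)\ge0$ \emph{bad} if
\begin{equation}
z(B)+\frac tr\le r^{-|B|/t}\prod_{c\in B}z(c).
\end{equation}
By both inequalities in~\eqref{eq:a}, a bad $B\subset\cL'$ satisfies $a(B)\le\prod_{c\in B}\big(a(\{c\})/r\big)$. Given the first step, the probability that $\mathsf B=B$ is at most $a(B)\prod_{c\in B}p(c)$. Summing over the bad sets gives
\begin{align}
\Pb[\mathsf B\text{ bad}\,|\,S_0',S_1]&\le\prod_{c\in\cL'}\Big(1+\frac{p(c)a(\{c\})}r\Big)-1\notag\\
&\le e^{A/r}-1.
\end{align}
Since $\min\{1,e^x-1\}\le2x$ for $x\ge0$, it follows that $\Pb[\mathsf B\text{ bad}]\le2\,\E|\mathsf B|/r$.

The quantity inside the expectation in~\eqref{eq:pos} is at most one, and it vanishes if $\mathsf B$ is empty. If $\mathsf B$ is neither empty nor bad, it is at most
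\begin{equation}
\frac tr+1-r^{-|\mathsf B|/t}\le|\mathsf B|\Big(\frac tr+\frac{\log r}t\Big).
\end{equation}
Adding the two contributions proves~\eqref{eq:pos}.
\end{IEEEproof}

We now prove Theorem~\ref{thm:cover}. Order $S_1$ uniformly at random. For $0\le j\le T$, let $S_1^{(j)}$ be $S_1$ without its last $j$ elements. The pair $(S_0,S_1^{(j)})$ is uniform and leaves $r+j$ coordinates free. Let $\cL_j$ and $z_j$ be its list and its function $z$. The assumption on $\cC$ and $T\le r$ give
\begin{equation}
\frac\eta2\le z_j(c)=\frac{Z(\{c\})-s_0}{r+j}\le1-\eta.
\label{eq:zj}
\end{equation}
Given $(S_0,S_1^{(j)})$, a word $c\in\cL_j$ belongs to $\cL_0=\cL$ with probability
\begin{equation}
p_j(c)\triangleq\prod_{i=1}^j\big(1-z_i(c)\big).
\end{equation}
Hence $\E\big[\sum_{c\in\cL_j}p_j(c)\big]=\lambda$ for every $j$. Define
\begin{equation}
F_j\triangleq\E\Big[\prod_{c\in\cL_j}\big(1-p_j(c)\big)\Big].
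\end{equation}
Since $p_0=1$, we have $F_0=\Pb[N=0]$.

Fix $1\le j\le T$. Given $(S_0,S_1^{(j)})$, the next element $\ell$ of $S_1$ is uniform over the free coordinates, and $\cL_{j-1}=\{c\in\cL_j:c_\ell=1\}$. Form $\mathsf B\subset\cL_j$ as in Lemma~\ref{lem:pos}, with $p=p_{j-1}$ and with fresh randomness. Then
\begin{align}
F_{j-1}&=\E\Big[\prod_{c\in\cL_j}\big(1-p(c)+p(c)(1-c_\ell)\big)\Big]\\
&=\E\Big[\prod_{c\in\mathsf B}(1-c_\ell)\Big]=\E[z_j(\mathsf B)],\label{eq:F1}\\
F_j&=\E\Big[\prod_{c\in\cL_j}\big(1-p(c)+p(c)z_j(c)\big)\Big]\\
&=\E\Big[\prod_{c\in\mathsf B}z_j(c)\Big].\label{eq:F2}
\end{align}
Here, \eqref{eq:F1} and~\eqref{eq:F2} follow by expanding the products. By~\eqref{eq:zj}, $p_{j-1}\le p_j/\eta$, so $\E|\mathsf B|\le\lambda/\eta$. Lemma~\ref{lem:pos} now yields
\begin{equation}
F_{j-1}\ge F_j-\frac\lambda\eta\bigg(\frac{t+2}r+\frac{\log(2r)}t\bigg).
\label{eq:step}
\end{equation}

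Finally, $0\le e^{-p}-(1-p)\le p^2$ for $p\in[0,1]$, and $p_T\le e^{-\eta T/2}$ by~\eqref{eq:zj}. Replacing the factors of $F_T$ one at a time and applying Jensen's inequality, we obtain
\begin{equation}
F_T\ge e^{-\lambda}-\lambda e^{-\eta T/2}.
\label{eq:FT}
\end{equation}
Summing~\eqref{eq:step} over $j$ and using~\eqref{eq:FT} proves~\eqref{eq:cover}.

\subsection{From covering to coding}

Let $P$ be a distribution on $\cX^n$, let $(X,Y)\sim P\times W^n$, and let $U$ be uniform on $(0,1)$ and independent of $(X,Y)$. Define
\begin{align}
\rho(y,w)&\triangleq P\{x:W^n(y|x)>w\},\quad w>0,\\
\Lambda&\triangleq M\rho\big(Y,\,UW^n(Y|X)\big).\label{eq:Lambda}
\end{align}
The triple $(X,Y,UW^n(Y|X))$ has density
\begin{equation}
P(x)\ind{0<w<W^n(y|x)},
\label{eq:density}
\end{equation}
so its last two components have density $\rho(y,w)$.

Write the maximum in~\eqref{eq:ml} as $\int_0^\infty\ind{\max_jW^n(y|c_j)>w}dw$. For codewords drawn independently from $P$, the expected probability of correct decoding is then
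\begin{equation}
\frac1M\sum_y\int_0^\infty\!\big(1-(1-\rho(y,w))^M\big)dw\ge\E[\phi(\Lambda)].
\label{eq:ach}
\end{equation}

Fix a small $\kappa>0$, to be chosen in the next subsection. Call a word \emph{balanced} if it has at least $\kappa n$ letters in each of $\cX_0$ and $\cX_1$. The next lemma is the converse counterpart of~\eqref{eq:ach}.

\begin{lemma}
\label{lem:conv}
Let $W$ be split. Consider a code of $M$ balanced words with error probability $\epsilon$. Let $P$ be the distribution of a uniformly chosen codeword after a uniformly random permutation of its coordinates. Then
\begin{equation}
1-\epsilon\le\E\big[\min\{\phi(\Lambda)+\Delta_n,\,1,\,1/\Lambda\}\big]+e^{-\Omega(n)}
\label{eq:conv}
\end{equation}
where $\Delta_n=O(n^{-1/2}\log^{3/2}n)$.
\end{lemma}

\begin{IEEEproof}
Call a pair $(x,y)$ \emph{regular} if $(h(x_i),y_i)$ takes each of the four values $(0,0)$, $(1,1)$, $(0,\er)$, $(1,\er)$ at least $\eta n$ times. By Hoeffding's inequality, we can fix $\eta>0$ so that a balanced input and its output are regular with probability $1-e^{-\Omega(n)}$. Let $N(y,w)$ count the codewords $x$ for which $(x,y)$ is regular and $W^n(y|x)>w$. Bounding the maximum over the irregular pairs by their sum, we get
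\begin{equation}
1-\epsilon\le\frac1M\sum_y\int_0^\infty\ind{N(y,w)\ge1}\,dw+e^{-\Omega(n)}.
\label{eq:layer}
\end{equation}

Fix $w$, and let $\bar Y$ be uniform on a type class in $\cY^n$. The number $\lambda\triangleq M\rho(y,w)$ is constant on this class, and $\E[N(\bar Y,w)]\le\lambda$ by the definition of $P$. We claim that
\begin{equation}
\Pb[N(\bar Y,w)\ge1]\le\min\{1-e^{-\lambda}+\lambda\Delta_n,\,\lambda,\,1\}.
\label{eq:type}
\end{equation}
Only the first bound needs proof. Let $s_b$ be the number of letters $b$ in $\bar Y$. We may assume that $s_0,s_1\ge\eta n$, since otherwise $N(\bar Y,w)=0$.

Let $Y^\circ$ be $\bar Y$ with every $0$ and $1$ replaced by $\er$, and let $J$ be the set of positions of $\er$ in $Y^\circ$. Given $Y^\circ$, the sets $S_b$ of positions of $b$ in $\bar Y$ form a uniform disjoint pair in $J$. By~\eqref{eq:split}, a codeword $x$ is counted in $N(\bar Y,w)$ exactly when
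\begin{enumerate}
\item $\alpha_0^{s_0}\alpha_1^{s_1}W^n(Y^\circ|x)>w$;
\item the binary word $(h(x_i))_{i\in J}$ contains each $b$ at least $s_b+\eta n$ times; and
\item this binary word matches $(S_0,S_1)$.
\end{enumerate}
The first two conditions depend on $\bar Y$ only through $Y^\circ$. They select a multiset of binary words to which Theorem~\ref{thm:cover} applies. If this multiset is nonempty, then $2\eta n\le r\le n$. The choices $T=\lceil(2/\eta)\log n\rceil$ and $t=\lceil\sqrt{n\log n}\,\rceil$ make~\eqref{eq:Delta} at most $\Delta_n=O(n^{-1/2}\log^{3/2}n)$.

The function $\lambda\mapsto1-e^{-\lambda}+\lambda\Delta_n$ is concave and increasing, so averaging over $Y^\circ$ proves~\eqref{eq:type}. Substituting~\eqref{eq:type} into~\eqref{eq:layer} and using~\eqref{eq:density} gives~\eqref{eq:conv}.
\end{IEEEproof}

\subsection{From error probability to code size}

The bounds~\eqref{eq:ach} and~\eqref{eq:conv} differ appreciably only when $\Lambda$ is neither very small nor very large. The next lemma shows that this has probability of order about $n^{-1/2}$.

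\begin{lemma}
\label{lem:window}
Let $W$ be split, and let $P$ be permutation invariant and supported on balanced words. The following hold uniformly in $P$ and $M$.
\begin{enumerate}
\item $\Pb[|\log\Lambda|\le\log n]=O(n^{-1/2}\log n)$.
\item Fix $K$ and $\beta>0$. There is a constant $K'$ such that, if $\log M\ge nC-K\sqrt n$ and $\E[\phi(\Lambda)]\ge\beta$, then $\Pb[|\log\Lambda|\le K']=\Omega(n^{-1/2})$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:window}.
\end{IEEEproof}

We now prove Theorem~\ref{thm:main}. Take an optimal code with $\log M\ge nC-K\sqrt n$. We first remove its unbalanced words.

If $\tau(\cX_b)=0$, then $(\tau W)(b)=0$, so $D(W(\cdot|x)\|\tau W)=\infty$ for $x\in\cX_b$. Such a $\tau$ does not achieve capacity. By compactness, we can fix $\kappa\in(0,1/3)$ and $\nu>0$ so that $I(\tau)\le C-3\nu$ for the type $\tau$ of every unbalanced word.

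Let $M_\tau$ be the number of codewords of such a type. Separate the pairs with $W^n(y|c_j)\le e^{n(C-2\nu)}Q_\tau(y)$ from the others. The information variance is bounded uniformly in $\tau$, so Chebyshev's inequality gives
\begin{equation}
\sum_y\max_{c_j\text{ of type }\tau}W^n(y|c_j)\le e^{n(C-2\nu)}+M_\tau\,O(1/n).
\end{equation}
There are polynomially many types. Hence, replacing every unbalanced codeword by an arbitrary balanced word raises~\eqref{eq:ml} by at most $O(1/n)$.

Apply Lemma~\ref{lem:conv} to the new code. The minimum in~\eqref{eq:conv} exceeds $\phi(\Lambda)$ by at most $\min\{\Delta_n,\Lambda,1/\Lambda\}$. Therefore
\begin{align}
&1-\epsilon^*(n,M)\notag\\
&\quad\le\E[\phi(\Lambda)]+\Delta_n\Pb[|\log\Lambda|\le\log n]+O(1/n)\\
&\quad\le\E[\phi(\Lambda)]+O\big(n^{-1}\log^{5/2}n\big)\label{eq:close}
\end{align}
where~\eqref{eq:close} follows from part 1 of Lemma~\ref{lem:window}. Together with~\eqref{eq:ach}, this proves~\eqref{eq:main-err}.

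To prove~\eqref{eq:main}, take $M=M^*(n,\epsilon)$, which satisfies $\log M\ge nC-O(\sqrt n)$~\cite{strassen}. By~\eqref{eq:close}, part 2 of Lemma~\ref{lem:window} applies with $\beta=(1-\epsilon)/2$. For $0<\xi<1$, \eqref{eq:phi} implies
\begin{equation}
\phi((1-\xi)\lambda)-\phi(\lambda)\ge\xi\lambda e^{-\lambda}/2.
\end{equation}
Draw $\lfloor(1-\xi)M\rfloor$ codewords independently from the same $P$. By~\eqref{eq:ach}, the expected probability of correct decoding is at least
\begin{equation}
\E[\phi((1-\xi)\Lambda)]\ge\E[\phi(\Lambda)]+\xi\,\Omega(n^{-1/2}).
\end{equation}
By~\eqref{eq:close}, this is at least $1-\epsilon$ when $\xi$ is a sufficiently large multiple of $n^{-1/2}\log^{5/2}n$. This proves~\eqref{eq:main}.

\section{Connection to Existing Bounds}

\subsubsection{The meta-converse}
Dropping the first entry of the minimum in~\eqref{eq:conv} leaves $\E[\min\{1,1/\Lambda\}]$. Cut each integral over $w$ at the point $\theta Q_Y(y)$ where $M\rho(y,w)$ crosses one. This shows that the expectation equals
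\begin{equation*}
\min_{\theta\ge0,\,Q_Y}\Big\{\frac\theta M+\sum_{x,y}P(x)\big(W^n(y|x)-\theta Q_Y(y)\big)^+\Big\},
\end{equation*}
the dual form of the meta-converse~\cite[Th.~27]{ppv} for the input distribution $P$. Lemma~\ref{lem:conv} thus replaces the tiling value $\min\{1,\lambda\}$ by the Poisson value $1-e^{-\lambda}$.

Barman and Fawzi~\cite{bf} compared these two functions to show that random coding attains a fraction $1-1/e$ of the nonsignaling success probability. Expressing achievability and converse through one pairwise-error variable, as in~\eqref{eq:Lambda}, is the approach of Elkayam and Feder~\cite{ef}.

\subsubsection{The $\beta\beta$ and dependence-testing bounds}
For the BEC with uniform inputs, $\Lambda=M2^{-S}$, where $S$ is the number of unerased symbols. The $\beta\beta$ bound~\cite{bb} with $Q_Y=P_Y$ is essentially the dependence-testing bound~\cite[Th.~37]{ppv}. Together with the converse~\cite[Th.~38]{ppv}, it gives
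\begin{equation}
\E[(1-1/\Lambda)^+]\le\epsilon^*(n,M)\le\E[\min\{1,\Lambda/2\}].
\label{eq:old}
\end{equation}
The next section shows that the correct answer is $\E[\psi(\Lambda)]$, which lies strictly between the two.

\subsubsection{Partial coverings}
Erd\H{o}s, Few, and Rogers~\cite{efr} showed that equal balls of total density one must overlap substantially in high dimension. Hoehner and Kur~\cite{hk} obtained the sharp covered fraction $1-1/e$ for antipodal families of $e^{o(\sqrt n)}$ spherical caps, using \v{S}id\'ak's inequality. Theorem~\ref{thm:cover} is a discrete result of this kind, with no symmetry assumption and no limit on the number of words. Lemma~\ref{lem:pos} takes the place of the Gaussian inequality. It is similar in spirit to Talagrand's positivity principle for overlaps~\cite{talagrand}. The interpolation through $F_j$ is a form of Lindeberg's replacement method.

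\section{Applications}

Throughout this section, the erasure probability is $\delta\in(0,1)$, and $S\sim\mathrm{Bin}(n,1-\delta)$.

The left-hand side of~\eqref{eq:ach} is concave in $P$. For a $q$-ary erasure channel it is also invariant under translations of $P$, so the uniform distribution is optimal. Using $0\le e^{-\lambda}-(1-\lambda/M)^M\le\lambda^2e^{-\lambda}/M$ for $0\le\lambda\le M$, we obtain
\begin{equation}
0\le\E[\psi(Mq^{-S})]-\epsilon_\rc(n,M)\le1/M.
\label{eq:rc}
\end{equation}

\subsection{The BEC at fixed error probability}

Let $Q^{-1}$ be the inverse of the Gaussian tail function, and let $\gamma$ be Euler's constant.

\begin{thm}
\label{thm:bec}
Fix $0<\epsilon<1$, let $\zeta\triangleq Q^{-1}(\epsilon)$, and let
\begin{equation*}
a_n\triangleq n(1-\delta)-\sqrt{n\delta(1-\delta)}\,\zeta+\frac{2\delta-1}6(\zeta^2-1).
\end{equation*}
For the BEC,
\begin{align}
\log_2M^*(n,\epsilon)={}&a_n+(1-\gamma)\log_2e+\omega(a_n)\notag\\
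&+O\big(n^{-1/2}\log^{5/2}n\big).\label{eq:bec}
\end{align}
Here $\omega$ is a smooth function of period one, defined in~\eqref{eq:omega}. It depends neither on $\delta$ nor on $\epsilon$, and $|\omega|<2\cdot10^{-7}$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:bec}.
\end{IEEEproof}

\begin{rem}
The constant in~\eqref{eq:bec} is $0.610$ bits. The same calculation for the two bounds in~\eqref{eq:old}, with periodic terms omitted, gives $\log_2e=1.443$ for the converse and $1-\log_2e=-0.443$ for achievability.
\end{rem}

\subsection{The BEC at fixed rate}

Above the critical rate $(1-\delta)/(1+\delta)$, the bounds of Elias~\cite{elias} determine $\epsilon^*$ up to a constant factor. We determine the factor.

\begin{thm}
\label{thm:rate}
Let $(1-\delta)/(1+\delta)<R<1-\delta$. Put $M=\lceil2^{nR}\rceil$, $k=\log_2M$, and
\begin{equation}
\vartheta\triangleq\frac{(1-R)(1-\delta)}{R\delta}\in(1,2).
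\end{equation}
For the BEC, both $\epsilon^*(n,M)$ and $\epsilon_\rc(n,M)$ equal
\begin{equation}
(1+o(1))\,\Pb\big[S=\lfloor k\rfloor\big]\sum_{j\in\mathbb Z}\vartheta^j\,\psi\big(2^{k-\lfloor k\rfloor-j}\big).
\label{eq:rate}
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:rate}.
\end{IEEEproof}

\subsection{Linear codes and larger alphabets}

Nonlinear codes are known to beat linear ones on the BEC for certain small code sizes~\cite{lmc}. The next theorem shows that they also do so near capacity, and that the binary alphabet is special. Define
\begin{equation}
c_q\triangleq\sum_{j\ge0}\psi(q^{-j})-\sum_{j\ge1}\phi(q^j).
\end{equation}

\begin{thm}
\label{thm:linear}
Let $k=n(1-\delta)+O(\sqrt n)$ be an integer.
\begin{enumerate}
\item On the BEC, the best linear code of dimension $k$ has error probability $\Pb[S<k]+o(n^{-1/2})$, whereas
\begin{equation*}
\epsilon^*(n,2^k)=\Pb[S<k]+(c_2+o(1))\Pb[S=k]
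\end{equation*}
with $c_2=-0.1099\ldots$
\item Let $q\ge3$ be a prime power. On the $q$-ary erasure channel, $c_q>0$ and
\begin{equation*}
\epsilon_\rc(n,q^k)-\epsilon^*(n,q^k)\ge(c_q-o(1))\Pb[S=k].
\end{equation*}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:linear}.
\end{IEEEproof}

Since $\Pb[S=k]$ is of order $n^{-1/2}$, part 2 shows that~\eqref{eq:main-err} fails for these channels.

\appendices

\section{Proof of Lemma~\ref{lem:window}}
\label{app:window}

Let $\tau$ be the type of $X$, and let $\imath\triangleq\log\big(W^n(Y|X)/Q_\tau(Y)\big)$. We first show that, with probability $1-O(1/n)$,
\begin{equation}
\log\Lambda=\log M-\imath+O(\log n).
\label{eq:approx}
\end{equation}

Let $L\triangleq(n+1)^{|\cX||\cY|}$, which bounds the number of joint types. Given $\tau$, the word $X$ is uniform on its type class, so the conditional law of $Y$ is at most $LQ_\tau$. By Markov's inequality, $P_Y(Y)\le nLQ_\tau(Y)$ except with probability $1/n$. By a union bound over $\tau$, also $P_Y(Y)\ge Q_\tau(Y)/(nL)$ except with probability $1/n$.

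Markov's inequality also gives
\begin{equation}
\Lambda/M\le P_Y(Y)/\big(UW^n(Y|X)\big),
\end{equation}
and $U\ge1/n$ except with probability $1/n$. For the other direction, let $\pi$ be the posterior probability, given $Y$, of the joint type of $(X,Y)$. Every word with this joint type is counted in~\eqref{eq:Lambda}, so
\begin{equation}
\Lambda/M\ge\pi P_Y(Y)/W^n(Y|X).
\end{equation}
Moreover, $\pi\ge1/(nL)$ except with probability $1/n$. This proves~\eqref{eq:approx}.

Given $X$, the variable $\imath$ is a sum of independent terms, and its mean is $nI(\tau)\le nC$. The second and third absolute moments of the terms sum to $O(n)$, because $u|\log u|^3$ is bounded on $(0,1]$. For an input letter in $\cX_1$, the values of a term at the outputs $1$ and $\er$ differ by
\begin{equation}
\log\frac{(\tau W)(\er)}{\sum_{x\in\cX_1}\tau(x)W(\er|x)}.
\end{equation}
This is bounded away from zero for balanced words. Hence the conditional variance of $\imath$ is $\Omega(n)$. Part 1 follows from~\eqref{eq:approx} and the Berry--Esseen theorem.

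We turn to part 2. Since $\phi(\lambda)\le\min\{1,1/\lambda\}$, we have $\Pb[\Lambda\le2/\beta]\ge\beta/2$. By~\eqref{eq:approx} and Chebyshev's inequality, $\Pb[\log\Lambda<-K_1\sqrt n]\le\beta/4$ for a large constant $K_1$. Thus
\begin{equation}
\Pb\big[|\log\Lambda|\le K_1\sqrt n\,\big]\ge\beta/4.
\label{eq:wide}
\end{equation}
To narrow this window, we vary the number of ones in $Y$.

Let $w\triangleq UW^n(Y|X)$. For a position $i$ with $y_i=\er$, let $f(y,w)$ be the conditional probability that $h(X_i)=1$, given $Y=y$ and $w$. By permutation invariance, it is the same for all such $i$. It therefore equals the expected fraction of these positions at which $h(X_i)=1$. If $y'$ is obtained by changing $y_i$ from $\er$ to $1$, then~\eqref{eq:split} and~\eqref{eq:density} give
\begin{equation}
\rho(y',\alpha_1w)=f(y,w)\rho(y,w).
\label{eq:ratio}
\end{equation}
Take $\eta$ as in the proof of Lemma~\ref{lem:conv}. With probability $1-e^{-\Omega(n)}$, the conditional probability given $(Y,w)$ that $(X,Y)$ is regular is at least $1/2$. In that case
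\begin{equation}
\eta/2\le f(Y,w)\le1-\eta/2.
\label{eq:f}
\end{equation}

Let $\cG$ consist of $X$, $U$, and the word $Y$ with every $1$ replaced by $\er$. Let $m$ count the positions with $X_i\in\cX_1$ and $Y_i\in\{\er,1\}$. Then $m\ge\eta n$ with probability $1-e^{-\Omega(n)}$. Given $\cG$, the number $H$ of ones in $Y$ is $\mathrm{Bin}(m,\alpha_1/(1+\alpha_1))$. By permutation invariance, $\Lambda$ is then a function $\Lambda(H)$ of $H$ alone.

Call $s$ \emph{good} if $s<m$ and
\begin{equation}
\eta/2\le\log\Lambda(s)-\log\Lambda(s+1)\le\log(2/\eta).
\label{eq:good}
\end{equation}
By~\eqref{eq:ratio} and~\eqref{eq:f}, $H$ is good with probability $1-e^{-\Omega(n)}$.

Choose $K_2$ so that $H$ is within $K_2\sqrt n$ of its conditional mean with probability at least $1-\beta/8$. Let $\mathcal I$ be the set of integers within $(K_2+2K_1/\eta+1)\sqrt n$ of this mean. When $m\ge\eta n$, every $s\in\mathcal I$ has conditional probability $\Omega(n^{-1/2})$. Hence, with probability $1-o(1)$, all $s\in\mathcal I$ are good.

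By~\eqref{eq:wide}, the following hold together with probability at least $\beta/8-o(1)$: $m\ge\eta n$, all $s\in\mathcal I$ are good, $H$ is within $K_2\sqrt n$ of its conditional mean, and $|\log\Lambda(H)|\le K_1\sqrt n$. On this event, \eqref{eq:good} shows that some $s^*\in\mathcal I$ satisfies $|\log\Lambda(s^*)|\le\log(2/\eta)$. The existence of such an $s^*$ is determined by $\cG$. Given $\cG$, we have $H=s^*$ with probability $\Omega(n^{-1/2})$. This proves part 2 with $K'=\log(2/\eta)$.

\section{Proof of Theorem~\ref{thm:bec}}
\label{app:bec}

By Theorem~\ref{thm:main} and~\eqref{eq:rc}, it suffices to locate the point at which the increasing function $k\mapsto\E[\psi(2^{k-S})]$ equals $\epsilon+O(1/n)$.

Put $\mu=n(1-\delta)$, $\sigma^2=n\delta(1-\delta)$, and $b(s)=\Pb[S=s]$. The Edgeworth expansion for lattice sums~\cite{esseen} states that, uniformly over integers $s$,
\begin{align}
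\Pb[S\le s]&=G\big((s+\tfrac12-\mu)/\sigma\big)+O(1/n),\label{eq:edge}\\
G(x)&\triangleq\Phi(x)-\frac{2\delta-1}{6\sigma}(x^2-1)\Phi'(x),
\end{align}
where $\Phi$ is the standard normal distribution function. In particular, $b(s)=\Phi'((s-\mu)/\sigma)/\sigma+O(1/n)$ and $|b(s+1)-b(s)|=O(1/n)$.

Let $d(x)\triangleq\psi(2^x)-\ind{x\ge0}$. Since $|d(x)|\le2^{-|x|}$,
\begin{align}
&\E[\psi(2^{k-S})]\notag\\
&\ =\Pb[S\le\lfloor k\rfloor]+b(\lfloor k\rfloor)\sum_{s\in\mathbb Z}d(k-s)+O(1/n)\label{eq:sum}\\
&\ =G\big((k+g(k)-\mu)/\sigma\big)+O(1/n)\label{eq:G}
\end{align}
where
\begin{equation}
g(k)\triangleq\lfloor k\rfloor+\frac12-k+\sum_{s\in\mathbb Z}d(k-s).
\end{equation}
Inverting $G$ near $-\zeta$ in~\eqref{eq:G}, we find that $k=\log_2M_\rc(n,\epsilon)$ satisfies
\begin{equation}
k+g(k)=a_n+O(n^{-1/2}).
\label{eq:k}
\end{equation}

It remains to evaluate $g$. It has period one, and it is continuous because the jumps of its terms cancel. By~\eqref{eq:phi}, $x\mapsto\psi(2^x)$ is the distribution function of $\Xi\triangleq\log_2(E/U)$, where $E$ is a standard exponential variable independent of $U$. Hence the mean of $g$ over a period is
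\begin{equation}
\int_{\mathbb R}d(x)\,dx=-\E[\Xi]=-(1-\gamma)\log_2e.
\end{equation}
Furthermore, $1+g'$ is the periodization of the density of $\Xi$, so it is smooth and positive. With $u_j=2\pi j/\log2$, its $j$th Fourier coefficient has modulus
\begin{equation}
\frac{|\Gamma(1+iu_j)|}{|1+iu_j|}=\sqrt{\frac{\pi u_j}{(1+u_j^2)\sinh(\pi u_j)}},\quad j\ne0.
\end{equation}
This is less than $5.5\cdot10^{-7}$ for $|j|=1$, and it drops by a factor of more than $10^6$ with each increase of $|j|$. Dividing by $2\pi|j|$ and summing over $j\ne0$, we see that $g$ is within $2\cdot10^{-7}$ of its mean.

The map $k\mapsto k+g(k)$ is thus a diffeomorphism that commutes with integer shifts. Define $\omega$ by writing its inverse as
\begin{equation}
a\mapsto a+(1-\gamma)\log_2e+\omega(a).
\label{eq:omega}
\end{equation}
Then~\eqref{eq:bec} follows from~\eqref{eq:k} and~\eqref{eq:main}.

\section{Proof of Theorem~\ref{thm:rate}}
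\label{app:rate}

Let $b(s)=\Pb[S=s]$ and $k_0=\lfloor k\rfloor$. For each fixed $j$, we have $b(k_0+j)/b(k_0)\to\vartheta^j$. By log-concavity, this ratio is at most $(b(k_0+1)/b(k_0))^j$ for all $j\in\mathbb Z$. Since $1<\vartheta<2$ and $\psi(\lambda)\le\min\{1,\lambda\}$, dominated convergence shows that $\E[\psi(2^{k-S})]$ equals~\eqref{eq:rate}. By~\eqref{eq:rc}, this is an upper bound on $\epsilon_\rc$, and hence on $\epsilon^*$.

For the converse, take any code of size $M$. Fix $j$, and put $s=k_0+j$ and $\lambda=M2^{-s}$. Choose $s$ coordinates uniformly, and assign each to $S_0$ or $S_1$ by a fair coin. The number $N$ of matching codewords has mean $\lambda$. Given $S=s$, the probability of correct decoding is $\Pb[N\ge1]/\lambda$.

Choose $\kappa'>0$ so that only $o(M)$ binary words have fewer than $\kappa'n$ zeros or fewer than $\kappa'n$ ones. The probability that any of these words matches is $o(1)$. Choose $\eta>0$ so that each other word, given that it matches, has at least $\eta n$ zeros and $\eta n$ ones both inside and outside $S_0\cup S_1$, except with probability $o(1)$. The matches that violate this condition have expected number $o(1)$.

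To the remaining matches, apply Theorem~\ref{thm:cover} conditionally on $(|S_0|,|S_1|)$, with $t$ and $T$ as in the proof of Lemma~\ref{lem:conv}. Jensen's inequality then gives $\Pb[N\ge1]\le1-e^{-\lambda}+o(1)$. Thus, for every fixed $L$,
\begin{equation}
\epsilon^*(n,M)\ge\sum_{|j|\le L}b(k_0+j)\big(\psi(2^{k-k_0-j})-o(1)\big).
\end{equation}
Letting $n\to\infty$ and then $L\to\infty$ completes the proof.

\section{Proof of Theorem~\ref{thm:linear}}
\label{app:linear}

The calculation in~\eqref{eq:sum}, applied to~\eqref{eq:rc}, gives
\begin{equation}
\epsilon_\rc(n,q^k)=\Pb[S<k]+c_q\Pb[S=k]+O(1/n).
\label{eq:rcq}
\end{equation}
By Appendix~\ref{app:bec}, $c_2=g(0)+1/2=-0.1099\ldots$ For $q\ge3$,
\begin{equation}
c_q\ge\psi(1)+\psi(1/q)-1/(q-1)>0
\end{equation}
because $\psi(1)>0.367$ and $\psi(1/3)>0.149$.

Next, draw a $k\times n$ generator matrix uniformly over $\mathbb F_q$. Let $k-D_s$ be the rank of $s$ independent uniform columns. The expected error probability given $S=s$ is $e_s\triangleq\E[1-q^{-D_s}]$. The Markov chain $(D_s)$ starts at $k$ and moves from $d$ to $d-1$ with probability $1-q^{-d}$. It therefore spends an expected time $1/(1-q^{-d})$ in state $d$, and
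\begin{equation}
\sum_{s\ge0}e_s=k.
\end{equation}
Also, $|e_s-\ind{s<k}|\le q^{-|s-k|}$. As in~\eqref{eq:sum}, it follows that
\begin{equation}
\E[e_S]=\Pb[S<k]+O(1/n).
\label{eq:lin}
\end{equation}
Part 2 follows from~\eqref{eq:rcq} and~\eqref{eq:lin}. The formula for $\epsilon^*$ in part 1 follows from~\eqref{eq:rcq} and~\eqref{eq:main-err}. It remains to prove the converse for binary linear codes.

We use the theorem that the generating polynomial of the bases of any matroid is log-concave on the positive orthant~\cite{aov}. Let $1\le v\le\min\{T,d\}$, and let $f(\pi)$ be the probability that $T$ independent vectors with distribution $\pi$ on $\mathbb F_2^d$ have rank at least $v$. Take $L$ copies of each vector $u$, each with weight $\pi(u)/L$. The $T$-subsets of rank at least $v$ are the bases of a matroid, obtained by truncation to rank $v$ and elongation to rank $T$. As $L\to\infty$, its generating polynomial at these weights tends to $f(\pi)/T!$. Hence $f$ is log-concave.

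The function $f$ is also invariant under invertible linear maps, so averaging $\pi$ over these maps does not decrease it. Moving mass away from the zero vector does not decrease it either. Thus the rank is stochastically largest when $\pi$ is uniform on the nonzero vectors.

Now take any binary linear code of dimension $k$. Let $s-k$ be bounded, let $T=\lceil\log n\rceil$, and reveal $s$ uniformly chosen coordinates in random order. After $s-T$ of them, the consistent messages form a coset of a subspace of dimension $d\ge d_0\triangleq k-s+T$. Restricted to this subspace, the remaining columns are vectors in $\mathbb F_2^d$. The next $T$ columns are within total variation distance $T^2/(n-s)$ of independent samples from the empirical distribution of these vectors.

Let $a(d)\triangleq\E[2^{\mathrm{rank}-d}]$ for $T$ independent uniform vectors in $\mathbb F_2^d$. This is nonincreasing in $d$. By the comparison above, the probability of correct decoding given $S=s$ is at most
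\begin{equation}
a(d_0)+T2^{-d_0}+T^2/(n-s)=a(d_0)+o(1).
\end{equation}
For the random generator matrix, $d=d_0$ except with probability at most $2^{-d_0}$, so $1-e_s\ge a(d_0)-o(1)$. Hence every linear code has conditional error probability at least $e_s-o(1)$.

Use this for $|s-k|\le L$, and use the trivial lower bound $(1-2^{s-k})^+$ for all other $s$. The error probability is then at least
\begin{equation}
\E[e_S]-O(2^{-L}n^{-1/2})-o(n^{-1/2}).
\end{equation}
Since $L$ is arbitrary, \eqref{eq:lin} completes the proof.

\begin{thebibliography}{99}

\bibitem{ppv}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp. 2307--2359, 2010.

\bibitem{pv}
Y.~Polyanskiy and S.~Verd\'u, ``Empirical distribution of good channel codes with non-vanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, pp. 5--21, 2014.

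\bibitem{bb}
W.~Yang, A.~Collins, G.~Durisi, Y.~Polyanskiy, and H.~V. Poor, ``A beta-beta achievability bound with applications,'' arXiv:1601.05880, 2016.

\bibitem{strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Inf. Theory}, 1962, pp. 689--723.

\bibitem{tt}
M.~Tomamichel and V.~Y.~F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp. 7041--7051, 2013.

\bibitem{aw}
Y.~Altu\u{g} and A.~B. Wagner, ``On exact asymptotics of the error probability in channel coding: Symmetric channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~2, 2021.

\bibitem{moulin}
P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017. arXiv:1311.0181.

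\bibitem{elias}
P.~Elias, ``Coding for two noisy channels,'' in \emph{Proc. Third London Symp. Inf. Theory}, 1955.

\bibitem{matthews}
W.~Matthews, ``A linear program for the finite block length converse of Polyanskiy--Poor--Verd\'u via nonsignaling codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~12, 2012.

\bibitem{saddle}
Y.~Polyanskiy, ``Saddle point in the minimax converse for channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp. 2576--2595, 2013.

\bibitem{bf}
S.~Barman and O.~Fawzi, ``Algorithmic aspects of optimal channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{ef}
N.~Elkayam and M.~Feder, ``A pairwise-error-probability framework for one-shot information theory,'' arXiv:2608.06577, 2026.

\bibitem{efr}
P.~Erd\H{o}s, L.~Few, and C.~A. Rogers, ``The amount of overlapping in partial coverings of space by equal spheres,'' \emph{Mathematika}, vol.~11, no.~2, pp. 171--184, 1964.

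\bibitem{hk}
S.~Hoehner and G.~Kur, ``On the optimality of random partial sphere coverings in high dimensions,'' arXiv:2501.10607.

\bibitem{talagrand}
M.~Talagrand, \emph{Spin Glasses: A Challenge for Mathematicians}. Berlin: Springer, 2003.

\bibitem{lmc}
H.-Y. Lin, S.~M. Moser, and P.-N. Chen, ``Weak flip codes and their optimality on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018.

\bibitem{esseen}
C.-G. Esseen, ``Fourier analysis of distribution functions. A mathematical study of the Laplace--Gaussian law,'' \emph{Acta Math.}, vol.~77, pp. 1--125, 1945.

\bibitem{aov}
N.~Anari, S.~Oveis Gharan, and C.~Vinzant, ``Log-concave polynomials, I: Entropy and a deterministic approximation algorithm for counting bases of matroids,'' \emph{Duke Math. J.}, vol.~170, no.~16, 2021.

\end{thebibliography}
\end{document}
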